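\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par{\it Proof:}\ }{\hfill$\square$\par}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Solve}{Solve}

\begin{document}

\title{A Short Proof of Fast Reed--Solomon Decoding Based on Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$ Reed--Solomon (RS) code over $\F_{2^m}$ can be decoded with
$O(n\log\rho+\rho\log^2\rho)$ field operations, where $\rho=n-k$. Tang and Han
obtained this bound for all $n$ and $k$, using a division-free key equation
solver with a constant factor below $9.5$. In this paper, a short,
self-contained proof of their result is given. Every polynomial that the decoder
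needs is divided by the vanishing polynomial of the check locations and stored
in partial fractions. Computing the syndrome, solving the key equation, and
finding the error locations and values then all reduce to sums
$\sum_a f(a)/(b+a)$, which a single identity evaluates quickly. The proof uses
no special polynomial basis, no interpolation, and no separate construction for
values of $\rho$ that are not powers of two. It gives the bound
$6n\log\rho+6\rho\log^2\rho+O(n+\rho\log\rho)$.
\end{abstract}

\section{Introduction}

Reed--Solomon (RS) codes~\cite{RS} of length $n$ and dimension $k$ correct up to
$\rho/2$ errors, where $\rho=n-k$. The classical decoders do so with $O(n\rho)$
field operations. One of them, due to Welch and Berlekamp (WB)~\cite{WB}, has a
rational interpolation problem as its key equation. Dabiri and Blake~\cite{DB}
treated the solutions of this equation as a module, which led to the modular
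approach (MA).

Faster decoders over $\F_{2^m}$ are built on the additive fast Fourier transform
(FFT)~\cite{GM,LCH}. Lin \emph{et al.}~\cite{LAH} combined the Lin--Chung--Han
(LCH) polynomial basis~\cite{LCH} with a Half-GCD algorithm and reached the
complexity $O(n\log\rho+\rho\log^2\rho)$. Tang and Han~\cite{TH} replaced the
Half-GCD algorithm by a fast version of the MA. Their main result has two parts.
First, for $\rho$ a power of two, an irreducible basis matrix of the WB key
equation and the ranks of its rows can be found without division in
asymptotically fewer than $9.5\rho\log^2\rho$ operations
\cite[Theorem~2 and Section~IV-C]{TH}. Second, for all $n$ and $k$, RS codes can
be decoded, with every uncorrectable word detected, in
$O(n\log\rho+\rho\log^2\rho)$ operations \cite[Section~III and Appendix]{TH}.

Later, Tang \emph{et al.}~\cite{THPC} derived the key equation more directly and
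covered generalized RS codes, while keeping the solver and the transforms
of~\cite{TH}. For other sets of points, van der Hoeven~\cite{vdH} and Neiger
\emph{et al.}~\cite{NST} lowered the constant factors of related solvers by
reusing evaluations.

In this paper, we prove both parts of the Tang--Han result from first
principles. The idea is to compute with partial fractions throughout. Two
rational functions with disjoint simple poles are multiplied by evaluating each
at the poles of the other. The product is again in partial fractions, so no
degree has to be bounded and nothing has to be interpolated. Each evaluation is
a \emph{Cauchy sum} $\sum_a f(a)/(b+a)$. The syndrome, the root search, and the
derivative in Forney's formula are Cauchy sums as well, so one lemma on such
sums replaces all of the transforms.

Several ingredients are known. The rank and the determinant argument in
Section~\ref{sec:MA} come from the theory of the WB algorithm~\cite{WB,DB,Moon},
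and the pivot rule is that of~\cite{TH}. The divide-and-conquer scheme is that
of Beckermann and Labahn~\cite{BL}. Factoring a rational matrix according to its
poles is standard in tangential interpolation; see Gohberg and
Olshevsky~\cite{GO} and Olshevsky and Pan~\cite{OP}. The Cauchy form of RS codes
is taken from Roth and Seroussi~\cite{RoSe}, and syndromes of this form are also
decoded in \cite[Lemma~3.2]{Wang}. Our algorithm for Cauchy sums uses the
two-to-one map of additive FFTs~\cite{GM,LCH}, much as~\cite{ECFFT} uses such
maps to extrapolate polynomials. What this paper adds is the use of one
representation for the whole decoder and the short proof that results. No cited
result is used in the proofs.

Throughout, $\F=\F_{2^m}$, so that signs can be ignored, and logarithms are to
base $2$. Complexity means the number of field operations. As in~\cite{TH},
constants that depend only on the code are stored in advance, and dividing by
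such a constant is a multiplication.

Section~\ref{sec:MA} describes the MA in terms of rational matrices.
Section~\ref{sec:dec} makes it fast and derives the decoder.
Section~\ref{sec:cmp} compares the proof with earlier ones, and
Section~\ref{sec:con} gives concluding remarks.

\section{Modular Approach}\label{sec:MA}

Let $x_1,\dots,x_\rho\in\F$ be distinct, and let $y_1,\dots,y_\rho\in\F^2$ be
nonzero column vectors. A \emph{solution} of the WB key equation is a row vector
$u=(W,N)\in\F[x]^2$ such that
\begin{equation}\label{eq:WB}
u(x_j)\,y_j=0,\qquad j=1,\dots,\rho .
\end{equation}

\begin{definition}
The rank of $u=(W,N)$ is $\rank u=\max\{2\deg W,\ 2\deg N+1\}$, where
$\deg 0=-\infty$. A basis matrix is a $2\times2$ matrix whose rows are solutions
and generate all solutions over $\F[x]$. It is irreducible if no basis matrix
has a smaller sum of row ranks.
\end{definition}

The MA starts from the identity matrix $\Phi_0=I$ and two counters
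$(r_1,r_2)=(0,1)$. At step $j=1,\dots,\rho$, it computes
$(\delta_1,\delta_2)^T=\Phi_{j-1}(x_j)y_j$. Among the indices $i$ with
$\delta_i\ne0$, it picks the one for which $r_i$ is smallest. With $I_i$
denoting the $i$th row of $I$, it then sets
\begin{equation}\label{eq:step}
T_j=\begin{pmatrix}\mathbf{0}\\ I_i\end{pmatrix}
+\frac{1}{x+x_j}\begin{pmatrix}\delta_2&\delta_1\\0&0\end{pmatrix},
\qquad (r_1,r_2)\leftarrow(r_{3-i},\ r_i+2),
\end{equation}
and $\Phi_j=T_j\Phi_{j-1}$. We write $\Pi_j=\prod_{l\le j}(x+x_l)$ and
$\Psi_j=\Pi_j\Phi_j$, and we omit the index when $j=\rho$.

\begin{lemma}\label{lem:MA}
Every step is well-defined, and $\Psi=\Pi\Phi$ is an irreducible basis matrix.
Its row ranks are the final counters $r_1,r_2$, and $r_1+r_2=2\rho+1$. Every
solution of rank at most $\rho$ is a polynomial multiple of the row of smaller
rank.
\end{lemma}

\begin{pf}
We claim that after step $j$, the rows $u_1,u_2$ of $\Psi_j$ have the following
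properties:
\begin{enumerate}
\item they lie in $\F[x]^2$ and satisfy the first $j$ equations
in~\eqref{eq:WB};
\item $\det(u_1,u_2)$ is a nonzero constant times $\Pi_j$;
\item $\rank u_1\le r_1$, $\rank u_2\le r_2$, and $r_1+r_2=2j+1$.
\end{enumerate}
This is true for $j=0$. Suppose that it is true for $j-1$. Then
$\Phi_{j-1}(x_j)$ is invertible, so $(\delta_1,\delta_2)\ne(0,0)$. Also
$r_1\ne r_2$, so $i$ is well-defined. The new rows are
\[
\delta_2u_1+\delta_1u_2\qquad\text{and}\qquad(x+x_j)u_i .
\]
They satisfy the earlier equations, and they satisfy the $j$th one because
$u_l(x_j)y_j=\Pi_{j-1}(x_j)\delta_l$ for $l=1,2$. The determinant is multiplied
by $\delta_i(x+x_j)$. The second row has rank at most $r_i+2$. The first row is
$\delta_iu_{3-i}+\delta_{3-i}u_i$, which has rank at most $r_{3-i}$ because
$\delta_{3-i}=0$ or $r_i<r_{3-i}$. This proves the claim.

Now let $u=(W,N)$ and $\tilde u=(\tilde W,\tilde N)$ be any solutions. Both
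$u(x_j)$ and $\tilde u(x_j)$ annihilate $y_j\neq0$, so $\Pi$ divides
$\det(u,\tilde u)=W\tilde N+N\tilde W$. By the definition of rank,
$2\deg\det(u,\tilde u)+1\le\rank u+\rank\tilde u$. Hence,
\begin{equation}\label{eq:det}
\det(u,\tilde u)\ne0\quad\Longrightarrow\quad\rank u+\rank\tilde u\ge2\rho+1 .
\end{equation}
For the final rows $u_1,u_2$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
u=\frac{\det(u,u_2)}{\det(u_1,u_2)}\,u_1+\frac{\det(u_1,u)}{\det(u_1,u_2)}\,u_2 .
\end{equation}
The coefficients are polynomials by 2), so $\Psi$ is a basis matrix. Every basis
matrix is nonsingular, since its rows generate $u_1$ and $u_2$, and so its rank
sum is at least $2\rho+1$ by~\eqref{eq:det}. Thus, the inequalities in 3) are
equalities and $\Psi$ is irreducible. Finally, the smaller row rank is at most
$\rho$. If also $\rank u\le\rho$, then the coefficient of the other row
in~\eqref{eq:cramer} vanishes by~\eqref{eq:det}.
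\end{pf}

\section{Decoding Reed--Solomon Codes Based on Partial Fractions}\label{sec:dec}

Fix a basis $v_0,\dots,v_{m-1}$ of $\F$ over $\F_2$, and put
$\omega_l=\sum_i l_iv_i$, where $l=\sum_i l_i2^i$ in binary. For
$1\le k<n\le2^m$, the check locations and the message locations are
\[
P=\{\omega_0,\dots,\omega_{\rho-1}\},\qquad
K=\{\omega_\rho,\dots,\omega_{n-1}\},
\]
and $L=P\cup K$. We apply the MA with $x_j=\omega_{j-1}$, and we write $y_b,T_b$
for $y_j,T_j$ when $b=x_j$. Let $\mu=\lceil\log\rho\rceil$, so that $P$ lies in
the subspace $V=\{\omega_0,\dots,\omega_{2^\mu-1}\}$.

\subsection{Cauchy Sum Algorithm}

For $A\subseteq\F$ and $f:A\to\F$, extended by zero outside $A$, define the
Cauchy sum
\[
\hat f(b)=\sum_{a\in A\setminus\{b\}}\frac{f(a)}{b+a},\qquad b\in\F .
\]

\begin{lemma}\label{lem:cauchy}
Let $A$ and $B$ be unions of cosets of an $\F_2$-subspace $S\subseteq\F$ of size
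$2^\tau$. Given $f:A\to\F$, the values of $\hat f$ on $B$ can be computed with
at most
\[
\tfrac32(|A|+|B|)\,\tau+2|A\cap B|\,\tau+2|A||B|/2^\tau
\]
additions and multiplications.
\end{lemma}

\begin{pf}
We use induction on $\tau$. For $\tau=0$, sum directly. Otherwise, take a
nonzero $v\in S$. The map $q(x)=x(x+v)/v$ is $\F_2$-linear with kernel
$\{0,v\}$, and so
\begin{equation}\label{eq:fold}
\frac1{b+a}=\frac{b/v+(a/v+1)}{q(b)+q(a)}\qquad\text{for }a\notin\{b,b+v\}.
\end{equation}
Let $f_0$ and $f_1$ be the functions on $q(A)$ obtained by summing $f(a)$ and
$(a/v+1)f(a)$, respectively, over the fibers $\{a,a+v\}$ of $q$. Explicitly,
\begin{equation}\label{eq:down}
f_0(q(a))=f(a)+f(a+v),\qquad f_1(q(a))=(a/v)f_0(q(a))+f(a).
\end{equation}
Multiply~\eqref{eq:fold} by $f(a)$, sum over $a$, and add the term $a=b+v$.
This gives
\begin{equation}\label{eq:up}
\hat f(b)=(b/v)\hat f_0(q(b))+\hat f_1(q(b))+f(b+v)/v .
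\end{equation}

Equation~\eqref{eq:down} takes three operations per fiber in $A$. The first two
terms of~\eqref{eq:up} take three operations per fiber in $B$, since replacing
$b$ by $b+v$ only adds $\hat f_0(q(b))$. The last term takes two operations and
is needed only for $b\in A\cap B$. It remains to evaluate $\hat f_0$ and
$\hat f_1$ on $q(B)$. The sets $q(A)$ and $q(B)$ are unions of cosets of $q(S)$,
and the sizes of $A$, $B$, $A\cap B$, and $S$ are all halved. By induction,
these two problems together take at most
$(\tfrac32(|A|+|B|)+2|A\cap B|)(\tau-1)+2|A||B|/2^\tau$ operations.
\end{pf}

Two cases will be used. If $A$ and $B$ are distinct cosets of size $h=2^\tau$,
the cost is at most $3h\tau+2h$. If one of $A,B$ is $V$ and the other is the
union of the cosets of $V$ that meet $L$, we speak of a \emph{long sum}. This
union has fewer than $n+2\rho$ elements, so a long sum costs at most
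\begin{equation}\label{eq:long}
\tfrac32\,n\log\rho+O(n+\rho\log\rho).
\end{equation}

\subsection{Encoding Reed--Solomon Codes}

For nonzero constants $\gamma_a$, consider the $(n,k)$ code
\begin{equation}\label{eq:code}
\{(\gamma_a\,p(a))_{a\in L}\mid p\in\F[x],\ \deg p<k\}.
\end{equation}
The classical RS code has $\gamma_a=1$, and the code of~\cite{TH} has
$\gamma_a=\prod_{l\ge n}(a+\omega_l)$. Let $Q=\prod_{a\in K}(x+a)$. The
fractions $p/Q$ with $\deg p<k$ are exactly the sums $\sum_{a\in K}c_a/(x+a)$,
where $c_a=p(a)/Q'(a)$. Therefore, dividing coordinate $a\in K$ by
$\gamma_aQ'(a)$ and coordinate $b\in P$ by $\gamma_bQ(b)$
turns~\eqref{eq:code} into
\begin{equation}\label{eq:C}
\mathcal C=\Big\{\mathbf c\in\F^L\ \Big|\ c_b=\sum_{a\in K}\frac{c_a}{b+a}
\ \text{ for all }b\in P\Big\}.
\end{equation}
This scaling takes $n$ multiplications and preserves Hamming distances, so we
work with $\mathcal C$ from now on. Systematic encoding is one long sum.

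\subsection{Decoding Reed--Solomon Codes}

The syndrome of a received word $\mathbf z\in\F^L$ is
\begin{equation}\label{eq:synd}
s_b=z_b+\sum_{a\in K}\frac{z_a}{b+a},\qquad b\in P .
\end{equation}
By~\eqref{eq:C}, the word $\mathbf z+\mathbf e$ is a codeword if and only if
\begin{equation}\label{eq:err}
e_b=s_b+\phi(b)\ \text{ for all }b\in P,\qquad\text{where }
\phi=\sum_{a\in K}\frac{e_a}{x+a}.
\end{equation}
We take $y_b=(s_b,1)^T$, so that the key equation~\eqref{eq:WB} reads
\begin{equation}\label{eq:key}
N(b)=s_bW(b),\qquad b\in P .
\end{equation}
From now on, $(W,N)$ is the row of $\Psi$ of smaller rank, and $r\le\rho$ is its
rank. We have $W\ne0$, since otherwise $N$ would be a nonzero multiple of $\Pi$
and $r>\rho$. Let $E$ be the set of roots of $W$ in $L$.

\begin{lemma}\label{lem:dec}
There is a codeword within distance $\rho/2$ of $\mathbf z$ if and only if
$r=2|E|$. In that case, it is unique and equals $\mathbf z+\mathbf e$, where
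$\mathbf e$ vanishes outside $E$ and
\begin{equation}\label{eq:forney}
e_a=\frac{N(a)}{W'(a)}\quad(a\in E\cap K),\qquad
e_b=s_b+(N/W)(b)\quad(b\in E\cap P).
\end{equation}
Moreover, the roots of $W$ are then simple.
\end{lemma}

\begin{pf}
Suppose that $\mathbf e$ satisfies~\eqref{eq:err} and has weight at most
$\rho/2$. Let $\lambda$ be the product of $x+a$ over all $a\in L$ with
$e_a\ne0$. Then $(\lambda,\lambda\phi)$ is a polynomial pair of rank
$2\deg\lambda\le\rho$. It solves~\eqref{eq:key}, because
$\lambda(b)(s_b+\phi(b))=\lambda(b)e_b=0$. By Lemma~\ref{lem:MA}, it is a
polynomial multiple of $(W,N)$. Hence, $W$ divides $\lambda$ and $N/W=\phi$.
Thus $\deg N<\deg W=|E|$, which gives $r=2|E|$. Since $\phi=N/W$ determines
$\mathbf e$, the codeword is unique.

Conversely, suppose that $r=2|E|$. As $2|E|\le2\deg W\le r$, the polynomial $W$
is a constant times $\prod_{a\in E}(x+a)$, and $\deg N<\deg W$.
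By~\eqref{eq:key}, every root of $W$ in $P$ is a root of $N$. Therefore,
$N/W=\sum_{a\in E\cap K}e_a/(x+a)$ with $e_a$ as in~\eqref{eq:forney}. Set
$e_a=0$ on $K\setminus E$, and define $e_b$ on $P$ by~\eqref{eq:err}. Then
$\mathbf z+\mathbf e$ is a codeword, and $e_b=0$ on $P\setminus E$
by~\eqref{eq:key}. The weight of $\mathbf e$ is at most $|E|=r/2\le\rho/2$.
\end{pf}

\subsection{Fast Modular Approach}

Each factor $T_b$ in~\eqref{eq:step} is given in partial fractions, and we keep
products of these factors in the same form. Let $B_0$ and $B_1$ be disjoint
sets, and let
\[
F=F_\infty+\sum_{b\in B_0}\frac{F_b}{x+b},\qquad
G=G_\infty+\sum_{b\in B_1}\frac{G_b}{x+b},
\]
where the coefficients are constant $2\times2$ matrices. Then
\begin{equation}\label{eq:prod}
GF=G_\infty F_\infty+\sum_{b\in B_0}\frac{G(b)F_b}{x+b}
+\sum_{b\in B_1}\frac{G_bF(b)}{x+b},
\end{equation}
because both sides have only simple poles, the same residues, and the same value
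at infinity.

A \emph{block} is an ordered set
$\{\omega_{l2^\tau},\dots,\omega_{(l+1)2^\tau-1}\}$. It is a coset of the span
of $v_0,\dots,v_{\tau-1}$, and for $\tau>0$ its two halves are again blocks.
Algorithm~\ref{alg:solve} carries out the steps of the MA that belong to a
block. The counters $r_1,r_2$ are global variables.

\begin{algorithm}[ht]
\caption{$\Solve$: The MA in Partial Fractions}\label{alg:solve}
\begin{algorithmic}[1]
\REQUIRE A block $B$ and column vectors $d_b\in\F^2$ for $b\in B\cap P$.
\ENSURE The product of the $T_b$, $b\in B\cap P$, with later factors on the
left, in partial fractions.
\STATE If $B\cap P=\emptyset$, return $I$.
\STATE If $B=\{b\}$, perform~\eqref{eq:step} with $(\delta_1,\delta_2)^T=d_b$
and return $T_b$.
\STATE Let $B_0$ and $B_1$ be the first and second halves of $B$.
\STATE Compute $F=\Solve(B_0,(d_b)_{b\in B_0\cap P})$, and evaluate $F$ on $B_1$
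by Lemma~\ref{lem:cauchy}.
\STATE Compute $G=\Solve(B_1,(F(b)d_b)_{b\in B_1\cap P})$, and evaluate $G$ on
$B_0$ by Lemma~\ref{lem:cauchy}.
\STATE Return $GF$, computed by~\eqref{eq:prod}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:solver}
Let $\rho$ be arbitrary, and let $y_b\in\F^2$, $b\in P$, be nonzero. Started
with $(r_1,r_2)=(0,1)$, the call $\Solve(V,(y_b)_{b\in P})$ returns
$\Phi=\Psi/\Pi$, where $\Psi$ is an irreducible basis matrix of~\eqref{eq:WB},
and it leaves the row ranks of $\Psi$ in $r_1,r_2$. It uses no division and at
most $6\rho\log^2\rho+O(\rho\log\rho)$ additions and multiplications.
\end{theorem}

\begin{pf}
Consider a call on a block that begins at $\omega_j=x_{j+1}\in P$. Suppose that
$d_b=\Phi_j(b)y_b$ and that the counters are those after step $j$. We claim that
the call returns the stated product and updates the counters as the MA does. For
$|B|=1$, this is the definition of a step. For $|B|=2h$, the claim holds for the
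first recursive call by induction. If $B_1$ misses $P$, then $G=I$ and we are
done. Otherwise, $F\Phi_j=\Phi_{j+h}$, so $F(b)d_b=\Phi_{j+h}(b)y_b$ and the
claim holds for the second call too. Taking $B=V$ and applying
Lemma~\ref{lem:MA} proves the first assertion.

Lines 1 and 2 involve no field operation. For $|B|=2h$ with $h=2^\tau$, the two
evaluations are eight Cauchy sums between distinct cosets, followed by $8h$
additions of constant terms. There are also at most $h$ matrix--vector products
and $2h+1$ matrix products. Apart from the recursive calls, the cost is thus at
most
\[
8(3h\tau+2h)+8h+6h+12(2h+1)=24h\tau+54h+12 .
\]
Exactly $\lceil\rho/(2h)\rceil$ blocks of size $2h$ meet $P$. Since
$2^\mu<2\rho$, the total is at most
\begin{equation}\label{eq:total}
\sum_{\tau=0}^{\mu-1}\Big\lceil\frac{\rho}{2^{\tau+1}}\Big\rceil
\big(24\tau2^\tau+54\cdot2^\tau+12\big)
=12\rho\sum_{\tau=0}^{\mu-1}\tau+O(\rho\mu),
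\end{equation}
which is $6\rho\log^2\rho+O(\rho\log\rho)$.
\end{pf}

\textit{Remark:} The very output of \cite[Theorem~2]{TH} can also be obtained.
Multiplying each $y_j$ by the constant $\Pi_{j-1}(x_j)$ does not
change~\eqref{eq:WB}. In terms of the original $y_j$, it makes
$(\delta_1,\delta_2)^T=\Psi_{j-1}(x_j)y_j$, and then $\Psi_j$ is the matrix
denoted by $\Psi_1^j$ in~\cite{TH}. If $\Phi=D+\sum_bR_b/(x+b)$, then
$\Psi+\Pi D$ has degree less than $\rho$ and takes the value $\Pi'(b)R_b$ at
$b\in P$. For $\rho=2^\mu$, the polynomial $\Pi$ is a scalar multiple of an
element of the LCH basis. So one inverse FFT~\cite{LCH} per entry, of cost
$O(\rho\log\rho)$, expresses $\Psi$ in that basis. The decoder does not need
this conversion.

Algorithm~\ref{alg:solve} delivers the row $(W,N)$ in the form
\begin{equation}\label{eq:row}
w=\frac W\Pi=w_\infty+\sum_{b\in P}\frac{w_b}{x+b},\qquad
\eta=\frac N\Pi=\eta_\infty+\sum_{b\in P}\frac{\eta_b}{x+b}.
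\end{equation}
Because the characteristic is two, the derivative of $w$ is again a Cauchy sum:
\begin{equation}\label{eq:der}
w'(a)=\sum_{b\in P}\frac{w_b}{a^2+b^2},\qquad a\in K .
\end{equation}
This leads to the complete decoder in Algorithm~\ref{alg:dec}.

\begin{algorithm}[ht]
\caption{Decoding in Partial Fractions}\label{alg:dec}
\begin{algorithmic}[1]
\REQUIRE A received word $\mathbf z$.
\ENSURE The codeword within distance $\rho/2$ of $\mathbf z$, or
``uncorrectable.''
\STATE Compute the syndrome~\eqref{eq:synd}.
\STATE Set $(r_1,r_2)=(0,1)$ and call $\Solve(V,((s_b,1)^T)_{b\in P})$. Let
$(w,\eta)$ be the row with the smaller counter $r$.
\STATE Evaluate the sums in~\eqref{eq:row} at every $a\in L$, omitting the term
$b=a$ when $a\in P$. Evaluate~\eqref{eq:der} at every $a\in K$.
\STATE Let $E=\{a\in K\mid w(a)=0\}\cup\{b\in P\mid w_b=0\}$. If $r\ne2|E|$,
return ``uncorrectable.''
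\STATE Set $e_a=\eta(a)/w'(a)$ on $E\cap K$, set $e_b=s_b+\eta(b)/w(b)$ on
$E\cap P$, and set $\mathbf e$ to zero elsewhere. Return $\mathbf z+\mathbf e$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For all $1\le k<n\le2^m$, Algorithm~\ref{alg:dec} returns the codeword within
distance $\rho/2$ of $\mathbf z$ if there is one, and ``uncorrectable''
otherwise. It uses at most
\[
6n\log\rho+6\rho\log^2\rho+O(n+\rho\log\rho)
\]
field operations. The same bound holds for decoding any code~\eqref{eq:code}.
\end{theorem}

\begin{pf}
We have $w(a)=W(a)/\Pi(a)$ on $K$ and $w_b=W(b)/\Pi'(b)$ on $P$. Hence, line~4
finds the roots of $W$ in $L$, and its test is that of Lemma~\ref{lem:dec}.
Suppose that $r=2|E|$, so that these roots are simple. For $a\in E\cap K$, we
have $w'(a)=W'(a)/\Pi(a)\ne0$ and $\eta(a)=N(a)/\Pi(a)$. For $b\in E\cap P$, we
have $\eta_b=w_b=0$ by~\eqref{eq:key}, so line~3 computes the true values
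$\eta(b)$ and $w(b)$, and $w(b)=W'(b)/\Pi'(b)\ne0$. Since $\eta/w=N/W$, line~5
agrees with~\eqref{eq:forney}.

Lines 1 and 3 consist of four long sums and $O(n)$ additions. This
includes~\eqref{eq:der}: squaring is an $\F_2$-linear bijection, so
Lemma~\ref{lem:cauchy} applies to the squared points at the same cost. Line~5
and the scaling between~\eqref{eq:code} and~\eqref{eq:C} take $O(n)$ operations.
The bound now follows from~\eqref{eq:long} and Theorem~\ref{thm:solver}.
\end{pf}

\section{Comparison and Analysis}\label{sec:cmp}

\subsection{Comparison with the Proof of Tang and Han}

Theorems~\ref{thm:solver} and~\ref{thm:main} give the two parts of the main
result of~\cite{TH}. The bound $9.5$ on the constant factor of the solver
becomes $6$, and it now holds for every $\rho$. Each long sum has the same
leading cost as the blockwise FFTs that~\cite{TH} uses for the syndrome or for
evaluating one polynomial at all locations. Table~\ref{tab:proof} shows which
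parts of the earlier proof are replaced.

\begin{table}[ht]
\caption{Tools Used in the Two Proofs}\label{tab:proof}
\centering
\begin{tabular}{|l|p{7.6cm}|l|}
\hline
Task & Proof in~\cite{TH} & Present proof\\
\hline
Irreducible basis & Two cited results and four lemmas on module homomorphisms
& Lemma~\ref{lem:MA}\\
\hline
Fast evaluation & Subspace polynomials, the LCH basis, the FFT and its inverse
(cited) & Identity~\eqref{eq:fold}\\
\hline
Syndrome & Quotients by a basis polynomial and a cited identity for sums of
inverse FFTs & Definition~\eqref{eq:synd}\\
\hline
Merging two halves & A degree bound, an extra evaluation point, and an extended
inverse FFT & Identity~\eqref{eq:prod}\\
\hline
Error values & Fast formal derivative in the LCH basis (cited)
& Identity~\eqref{eq:der}\\
\hline
Arbitrary $\rho$ & Two further inverse transforms, a second polynomial division,
and a new encoder and decoder & Nothing further\\
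\hline
\end{tabular}
\end{table}

The shorter proof also loses nothing on the main example of~\cite{TH}, the
$(4096,3584)$ code. There, the sum in~\eqref{eq:total} is $351{,}732$, and
Lemma~\ref{lem:cauchy} bounds each long sum by $79{,}616$. The remaining steps,
including the scaling, take at most $4n+3\rho=17{,}920$ operations. The total is
at most $688{,}116$. The counts in \cite[Table~III]{TH} add up to $986{,}876$
for the decoder proposed there and $7{,}742{,}462$ for conventional decoding. We
make no claim about short codes, for which~\cite{TH} uses a quadratic variant of
the MA, or about hardware cost.

\subsection{Comparison with Later Work}

The derivation in~\cite{THPC} shortens the route to the key equation. To compute
the syndrome quickly, however, it still shows that the syndrome results from two
successive polynomial divisions, and it cites~\cite{TH} for the solver and for
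transforms of arbitrary size. Its bound for arbitrary sets of $n>2^{m-1}$
locations also follows from Theorem~\ref{thm:main}. Up to scaling, such a code
is a shortening of the code of length $2^m$ with the same $\rho$. One pads the
received word with zeros, decodes, and rejects the result if a padded coordinate
has changed.

The closest solver is that of Neiger \emph{et al.}~\cite{NST}, which treats
roots of unity and points in geometric or arithmetic progression. It avoids
coefficient vectors by storing each polynomial through sufficiently many values,
and so it relies on degree bounds and on extrapolation. In partial fractions,
the data are one residue per point and one constant term, whatever the degrees
are, and the routine that evaluates them also performs the rest of the decoding.
On the other hand, the finer degree analysis of~\cite{NST} saves operations, and
we do not claim that the constant $6$ is optimal.

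\section{Conclusion}\label{sec:con}

The decoding bound of Tang and Han follows from the classical WB iteration and
two identities for partial fractions, namely~\eqref{eq:fold}
and~\eqref{eq:prod}. The argument treats all lengths and dimensions alike and
yields a smaller constant factor. One question left open is whether the known
determinants of $F$ and $G$ can be used to save some of the eight Cauchy sums in
Algorithm~\ref{alg:solve} without introducing divisions.

\begin{thebibliography}{99}

\bibitem{RS} I.~S. Reed and G.~Solomon, ``Polynomial codes over certain finite
fields,'' \emph{J. Soc. Ind. Appl. Math.}, vol.~8, no.~2, pp. 300--304, 1960.

\bibitem{WB} L.~R. Welch and E.~R. Berlekamp, ``Error correction for algebraic
block codes,'' U.S. Patent 4\,633\,470, 1986.

\bibitem{DB} D.~Dabiri and I.~F. Blake, ``Fast parallel algorithms for decoding
Reed--Solomon codes based on remainder polynomials,'' \emph{IEEE Trans. Inf.
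Theory}, vol.~41, no.~4, pp. 873--885, 1995.

\bibitem{GM} S.~Gao and T.~Mateer, ``Additive fast Fourier transforms over
finite fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, pp.
6265--6272, 2010.

\bibitem{LCH} S.-J. Lin, W.-H. Chung, and Y.~S. Han, ``Novel polynomial basis
and its application to Reed--Solomon erasure codes,'' in \emph{Proc. IEEE FOCS},
2014, pp. 316--325.

\bibitem{LAH} S.-J. Lin, T.~Y. Al-Naffouri, and Y.~S. Han, ``FFT algorithm for
binary extension finite fields and its application to Reed--Solomon codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, pp. 5343--5358, 2016.

\bibitem{TH} N.~Tang and Y.~S. Han, ``New decoding of Reed--Solomon codes based
on FFT and modular approach,'' arXiv:2207.11079, 2022.

\bibitem{THPC} N.~Tang, Y.~S. Han, D.~Pei, and C.~Chen, ``A fast decoding
algorithm for generalized Reed--Solomon codes and alternant codes,''
arXiv:2502.02356, 2025.

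\bibitem{vdH} J.~van~der Hoeven, ``Optimizing the half-gcd algorithm,''
arXiv:2212.12389, 2022.

\bibitem{NST} V.~Neiger, M.~Safey El~Din, and K.~Tran, ``Refined complexity
bounds for rational reconstruction and XGCD through Pad\'e approximants and
Cauchy interpolants,'' arXiv:2609.21051, 2026.

\bibitem{Moon} T.~K. Moon, \emph{Error Correction Coding: Mathematical Methods
and Algorithms}. Hoboken, NJ: Wiley, 2005.

\bibitem{BL} B.~Beckermann and G.~Labahn, ``A uniform approach for the fast
computation of matrix-type Pad\'e approximants,'' \emph{SIAM J. Matrix Anal.
Appl.}, vol.~15, no.~3, pp. 804--823, 1994.

\bibitem{GO} I.~Gohberg and V.~Olshevsky, ``Fast state space algorithms for
matrix Nehari and Nehari--Takagi interpolation problems,'' \emph{Integral
Equations Operator Theory}, vol.~20, pp. 44--83, 1994.

\bibitem{OP} V.~Olshevsky and V.~Pan, ``A unified superfast algorithm for
boundary rational tangential interpolation problems and for inversion and
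factorization of dense structured matrices,'' in \emph{Proc. IEEE FOCS}, 1998,
pp. 192--201.

\bibitem{RoSe} R.~M. Roth and G.~Seroussi, ``On generator matrices of MDS
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, pp. 826--830, 1985.

\bibitem{Wang} H.~Wang, ``Explicit asymptotically good linear tree codes with
efficient decoding,'' arXiv:2612.00857, 2026.

\bibitem{ECFFT} E.~Ben-Sasson, D.~Carmon, S.~Kopparty, and D.~Levit, ``Elliptic
curve fast Fourier transform (ECFFT) part I: Fast polynomial algorithms over all
finite fields,'' arXiv:2107.08473, 2021.

\end{thebibliography}

\end{document}
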